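\documentclass{amsart}
\usepackage{amssymb,amsmath}
\def\PP{{\mathbb P}}
\def\cI{{\mathcal I}}
\def\cO{{\mathcal O}}
\def\cN{{\mathcal N}}
\def\Bs{\operatorname{Bs}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{notn}[thm]{Notation}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}
\title{Degrees of the equations defining a general curve}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine when a general curve, imbedded in $\PP^r$ by a general linear series, is cut out as a scheme by hypersurfaces of degree $m$. For $r\ge5$ and $m\ge4$, with finitely many exceptions in all, this happens exactly when the curve lies on more than $r$ independent such hypersurfaces. When there are fewer, we show that their base locus has the expected dimension. The proof uses degenerations to curves with many embedded points.
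\end{abstract}
\maketitle

\section{Introduction}

We work over the complex numbers. Fix $g\ge0$, $r\ge3$ and $d$ with
$$\rho:=g-(r+1)(g-d+r)\ge0.$$
By Brill-Noether theory, exactly one component of the space of nondegenerate curves of degree $d$ and genus $g$ in $\PP^r$ dominates the moduli space of curves. We call the stable maps in its closure \emph{BN-curves}, and its general member $X$ the \emph{general curve of type $(d,g)$}. It is smooth and imbedded.

Liu, Osserman, Teixidor i Bigas and Zhang begin \cite{LOTZ} by asking for the degrees of the equations which define $X$. They prove several cases of the Maximal Rank Conjecture, which Larson then established in full \cite{La}: for $m\ge2$, the number of independent hypersurfaces of degree $m$ containing $X$ is the positive part of the \emph{excess}
$$w:=\binom{r+m}{m}-(md+1-g).$$
This counts the equations, but it does not say which of them suffice to define $X$. If the least degree of an equation is $m\ge3$, then regularity shows that $X$ is cut out in degree $m+1$. What remains is to decide whether degree $m$ is already enough.

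The equations of degree $m$ form the linear system $|mH-E|$ on the blowup of $\PP^r$ along $X$, and they cut out $X$ as a scheme precisely when this system has no base points. The blowup has dimension $r$, so one expects the answer to be $w\ge r+1$. This is not always correct: a general rational quintic in $\PP^3$ lies on four independent cubics, and all of them contain its $4$-secant line.

Generation by quadrics is classical for general canonical curves of genus at least $5$, and for complete series of degree at least $2g+2$; see Green and Lazarsfeld \cite{GL}. The generators of the ideal were found for general lines in $\PP^3$ by Id\`a \cite{Id}, and for sufficiently many general points by Hirschowitz and Simpson \cite{HS}. Individual cases of our question enter into unirationality constructions, such as those of Verra \cite{Ve}. We refer to Vogt \cite{Vo} for a survey of the geometry of BN-curves. Our main result is the following.

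\begin{thm}\label{main}
Let $X\subset\PP^r$ be the general curve of type $(d,g)$.
\begin{itemize}
\item[(i)] Suppose that $r\ge5$ and $m\ge4$, and that $(r,m)$ lies outside a fixed finite set. Then $X$ is the scheme-theoretic intersection of hypersurfaces of degree $m$ if and only if $w\ge r+1$. If $1\le w\le r$, the base locus of $|mH-E|$ is nonempty of pure codimension $w$.
\item[(ii)] There is an absolute constant $K$ such that, for all $r,m\ge3$, the curve $X$ is cut out in degree $m$ whenever $w\ge Km^2r$.
\end{itemize}
\end{thm}

For given $(r,m)$ only finitely many types have $w>0$, so (i) leaves out only finitely many quadruples $(g,r,d,m)$ in its range. No condition beyond $\rho\ge0$ is placed on $(d,g)$. Thus, for all but finitely many general curves in dimensions $r\ge5$ which lie on no cubic, the least degree of a system of defining equations is the least $m\ge 4$ with
$$\binom{r+m}{m}\ge md-g+r+2.$$
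We do not determine the exceptional set, and we do not obtain the sharp threshold for $m\le3$ or $r\le4$. The theorem concerns the ideal sheaf, and makes no claim on minimal generators of the homogeneous ideal.

We use Hirschowitz's method of traces and residuals \cite{Hi}, applied to degenerations of the kind introduced in \cite{La}. To control base points in this way one needs spare equations on both the trace and the residual, so some excess is lost at every step. This leads to (ii). To remove the loss, we specialize $X$ to a curve with many nodes, each carrying an embedded point as in \cite{HH1}. The reduced curve has large excess, and the embedded points move independently of it. A tangent space argument in the spirit of Terracini's lemma (compare \cite{CC}) shows that they create no more base points than general linear conditions would.

The tangent space argument is given in \S\ref{s2}. In \S\ref{s3} we construct the reducible curves, and in \S\ref{s4} we study their hyperplane sections. The induction starts with quadrics in \S\ref{s5}. We prove Theorem \ref{main}(ii) in \S\ref{s6}, and Theorem \ref{main}(i) in \S\ref{s7}.

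\section{Transversality for moving conditions}\label{s2}

Let $Y\subset\PP^r$ be a subscheme of dimension at most $1$. The forms in $H^0(\cI_Y(m))$ give sections of a line bundle on $\PP(\cI_Y)=\operatorname{Proj}\operatorname{Sym}\cI_Y$, and we write $\Bs(Y)$ for their common zero locus.

\begin{defn}
We say that $Y$ is \textbf{independent} in degree $m$ if $H^1(\cI_Y(m))=H^2(\cI_Y(m))=0$. It is \textbf{good} if in addition $\Bs(Y)$ is empty, that is, $\cI_Y(m)$ is globally generated.
\end{defn}

Both properties are open in flat families. Among independent subschemes, $\dim\Bs(Y)$ is upper semicontinuous. If $H$ is a hyperplane and $Y'$ is the residual of $Y$ with respect to $H$, we have
\begin{equation}\label{horace}
0\to\cI_{Y'}(m-1)\to\cI_Y(m)\to\cI_{Y\cap H,H}(m)\to0.
\end{equation}
Hence $Y$ is good (respectively, independent) in degree $m$ as soon as $Y'$ is so in degree $m-1$ and the trace $Y\cap H\subset H$ is so in degree $m$.

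A \emph{tangent vector} is a connected subscheme of length $2$. Suppose that $Y$ is a nodal curve together with isolated points, and tangent vectors at distinct points of the curve. Then $\cI_Y$ has at most $r+1$ local generators, and $\dim\PP(\cI_Y)=r$. If we allow two tangent vectors at a smooth point, then $\dim\PP(\cI_Y)\le r+1$.

Let $W$ be a vector space, and let $e_i:T_i\to W^*$, for $i=1,\dots,j$, be morphisms from smooth irreducible varieties. We call them \textbf{$c$-independent} if the following holds at a general point of $T=\prod T_i$: for every set $J$ of at most $c$ indices, the vectors $e_1,\dots,e_j$ together with a general first derivative of each $e_i$ with $i\in J$ are linearly independent.

\begin{rem}\label{general}
General points on an irreducible variety, some of them carrying a general tangent vector to it, impose independent conditions on a linear system up to the number imposed by the whole variety. This follows one point at a time, since a nonconstant rational function has nonzero differential.
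\end{rem}

\begin{lem}\label{terracini}
Suppose that the $e_i$ are $c$-independent, with $c\ge1$. Let $\varphi$ be a morphism from a scheme $\Phi$ of dimension at most $D$ to the space of lines in $W^*$. For a general point of $T$, the set of $\xi\in\Phi$ such that $\varphi(\xi)$ is a combination of the $e_i$ with at least $c$ nonzero coefficients has dimension at most $D-c$.
\end{lem}

\begin{proof}
Shrink $T$ so that the independence holds everywhere. Consider the map $(\lambda,t)\mapsto[\sum\lambda_ie_i(t_i)]$ on the open subset of $\PP^{j-1}\times T$ where at least $c$ of the $\lambda_i$ are nonzero. Its differential has rank at least $j-1+c$ at every point, so its fibers have dimension at most $\dim T-c$. Its fiber product with $\varphi$ then has dimension at most $D+\dim T-c$, and we project to $T$.
\end{proof}

\begin{prop}\label{key}
Let $Y$ be independent in degree $m$. For $i=1,\dots,j$, let $Y_i\supset Y$ be a subscheme varying with $t_i\in T_i$, such that $(\cI_Y/\cI_{Y_i})(m)$ has $h^0=1$ and $h^1=0$. Let $e_i$ be the resulting functional on $H^0(\cI_Y(m))$. Suppose that for general parameters:
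\begin{itemize}
\item[(a)] the sheaves $\cI_Y/\cI_{Y_i}$ have disjoint supports, and $\dim\PP(\cI_{Y_i})\le D$;
\item[(b)] the union of $Y$ with any $D+1$ or fewer of the $Y_i$ is good;
\item[(c)] the $e_i$ are $c$-independent, where $1\le c\le D+1$.
\end{itemize}
Then the general union $\bigcup Y_i$ is independent, and its base locus has dimension at most $D-c$. In particular, it is good if $c=D+1$.
\end{prop}

\begin{proof}
Independence follows from (c). By (a), any base point $\xi$ lies over a point near which the union agrees with a single $Y_l$. We fix a general $t_l$ and regard $\xi$ as a point of $\Phi=\PP(\cI_{Y_l})$. By (b), the space $W=H^0(\cI_{Y_l}(m))$ defines a morphism $\varphi$ on $\Phi$. The functional $\varphi(\xi)$ is a combination of the $e_i|_W$ with $i\ne l$. At least $D+1$ of its coefficients are nonzero, again by (b). The $e_i|_W$ are still $c$-independent, so Lemma \ref{terracini} applies for each $l$.
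\end{proof}

\section{Reduction to a reducible curve}\label{s3}

We use the following two theorems.

\begin{thm}[Larson {\cite[Theorem 1.3]{La}}]\label{larson}
Let $s\ge3$ and let $C\subset\PP^s$ be a general curve. Then $H^0(\cO_{\PP^s}(m))\to H^0(\cO_C(m))$ has maximal rank. For $m\ge3$, the same holds for the union of $C$ with general points and with the hyperplane section of an independently general curve in $\PP^{s+1}$.
\end{thm}

For $s\ge4$, maximal rank in degree $m$ also holds for a general rational curve together with at most $m-1$ general lines. This is due to Ballico and Ellia, and is reproved in an appendix to \cite{La}.

\begin{thm}[Larson-Vogt {\cite[Theorem 1.2]{LV}}]\label{interp}
A general curve of type $(d,g)$ in $\PP^s$ passes through $k$ general points if $(s-1)k\le(s+1)d-(s-3)(g-1)$, unless $(d,g,s)$ is $(5,2,3)$, $(6,4,3)$, $(7,2,5)$ or $(10,6,5)$.
\end{thm}

By the Gieseker-Petri theorem, a general curve has $H^1(T_{\PP^r}|_X)=0$ and $H^1(\cO_X(2))=0$. Conversely, a nondegenerate map from a nodal curve with $H^1(T_{\PP^r}|_X)=0$ follows every deformation of its source, so it is a BN-curve.

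A rational normal curve $R\subset\PP^r$ passes through $r+3$ points in general position, and has $T_{\PP^r}|_R=\cO(r+1)^r$ and $N_R=\cO(r+2)^{r-1}$. Thus a BN-curve remains one when we attach a rational normal curve along at most $r+2$ points in general position, or a line along at most two points. We also recall the following from \cite{HH2}. If $H^1(N_X)=0$, and $R$ is attached along $\Delta$ with $H^1(N_R(-\Delta))=0$, then $X\cup R$ is unobstructed, and the nodes in $\Delta$ may be smoothed or preserved independently. The same holds with a set of points $\Gamma$ held fixed, after twisting by $-\Gamma$.

We call $(1,0)$ a \emph{tail}, $(1,1)$ a \emph{chord}, and $(r,r+1)$ a \emph{block}. Put $b=g-d+r$. Every type is obtained from $(r,0)$ by adding either $b$ blocks and $\rho$ chords (if $b\ge0$), or $g$ chords and $-b$ tails (if $b\le0$).

From now on $r\ge4$, and $H\subset\PP^r$ is a hyperplane.

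\begin{lem}\label{base}
Let $C''\subset H$ be a general curve whose type has $\beta-1$ blocks. Let $B\subset\PP^r$ be a general rational curve of degree $\beta$ through a set $\Gamma$ of $\beta$ general points of $C''$. Then $B\cup C''$ is a BN-curve, with the same numbers of blocks, chords and tails as $C''$.
\end{lem}

\begin{proof}
Put $L=\cO_{C''}(1)$, so that $h^1(L)=\beta-1$. First consider any union $X=C'\cup_{\Gamma'}C''$ with $\Gamma'\supset\Gamma$, where $C'$ is transverse to $H$ along $\Gamma'$ and $H^1(N_{C'}(-\Gamma'))=0$. The sequences
\begin{equation}\label{normal}
\begin{gathered}
0\to N_X|_{C'}(-\Gamma')\to N_X\to N_X|_{C''}\to0,\\
0\to N_{C''/H}\to N_X|_{C''}\to L(\Gamma')\to0
\end{gathered}
\end{equation}
give $H^1(N_X)=0$. This applies to every map of degree $\beta$ from $\PP^1$ with hyperplane section $\Gamma$, because $T_{\PP^r}(-1)$ is globally generated. These maps form an irreducible family, so it suffices to find one for which the union is a BN-curve.

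Let $s_1,\dots,s_r$ be the coordinates on $H$. As $\Gamma$ is general, $L(\Gamma)$ has a section $s_0$ vanishing nowhere on $\Gamma$. The sections $s_0,\dots,s_r$ of $L(\Gamma)$ send $\Gamma$ to a single point. They therefore define a map $\psi$ on $C''\cup_\Gamma\PP^1$ which contracts $\PP^1$.

An element of $H^1(\psi^*T_{\PP^r})^*$ is a relation $\sum s_i\eta_i=0$ with $\eta_i\in H^0(\omega\otimes\psi^*\cO(-1))$. The $\eta_i$ are determined by their restrictions to $C''$, which lie in $H^0(K_{C''}\otimes L^{-1})$. The relation forces $\eta_0$ to vanish on $\Gamma$, so $\eta_0=0$. The other $\eta_i$ vanish by Gieseker-Petri.

Hence $\psi$ extends to a regular smoothing, with parameter $\tau$, whose general fiber is a BN-curve. The sections $\tau s_0,s_1,\dots,s_r$ vanish along $\PP^1$. Dividing them by its equation gives a limit of the required form.
\end{proof}

\begin{notn}\label{stages}
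Fix $m\ge3$, and put $t=r+m$, $q=(m-1)(r-1)-1$ and
$$M=\binom{r+m}{m},\qquad M'=\binom{r+m-1}{m-1},\qquad M''=\binom{r+m-1}{m}.$$
Then $M=M'+M''$ and $M/t=M'/m=M''/r$.

Given a type $(d,g)$ with $d\ge2r$, we remove its summands in the order blocks, chords, tails. At the \emph{first stage} we remove one block, or $r$ summands if there is no block. At each later stage we remove one more summand. At a given stage, let $C''\subset H$ be the general curve with the remaining numbers of summands. Let $(e,g'')$ be its type, and let $\beta$ be as in Lemma \ref{base}. For an integer $k$, set
$$d'=d-e,\qquad h=g-g''+1,\qquad g'=h-k,\qquad f=d'-k,$$
$$N=md+1-g,\qquad N'=(m-1)d'+1-g',\qquad N''=me+1-g''.$$
The removed summands add up to $(d'-\beta,h-\beta)$, so $h\le(1+1/r)d'$. Thus
\begin{equation}\label{count}
N=N'+N''+f,\qquad N'\ge(m-1-1/r)k+(m-2-1/r)f.
\end{equation}
From one stage to the next, $N''$ drops by at most $q$.
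\end{notn}

Apart from its exceptions, Theorem \ref{interp} says that $C''$ passes through $k$ general points of $H$ whenever $k\le\gamma:=(re-(r-4)(g''-1))/(r-2)$. We have
\begin{equation}\label{cap}
\gamma\ge\beta+r+\frac{N''}{mr},\qquad \gamma\ge\frac{3e}{r}+r-1,\qquad \gamma\ge\frac{3N''}{(m-1)r}.
\end{equation}
Indeed, for the rational normal curve $\gamma=r+2$ and $N''=m(r-1)+1$. A tail, chord or block increases $(r-2)\gamma$ by $r$, $4$ or $3r$, and $N''$ by $m$, $m-1$ or $q$. In the exceptional cases $C''$ still passes through $r+2\ge\beta+r$ general points, which is all we will need of them.

We now put the removed summands back. Suppose that
$$\min(h,\beta+r)\le k\le\min(d',h).$$
We realize each block as an $(r+2)$-secant rational normal curve, and each full group of $r$ chords as an $(r+1)$-secant one. These are the \emph{large pieces}. The remaining chords and the tails are realized as $2$-secant and $1$-secant lines.

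Starting from $C'=B$, we attach the pieces one at a time at general points of $C'\cup C''$. Each piece has at least one point on $C'$, and at most as many points on $C''$ as its degree. In all, $k-\beta$ points are taken on $C''$, and they are added to $\Gamma$. A piece is \emph{full} if its whole hyperplane section lies in $\Gamma$. If there are large pieces, we begin with a full one. After each attachment, we replace $C'$ by a general smoothing, through $\Gamma$, of its union with the piece. At the end, the $f$ points of $(C'\cap H)\smallsetminus\Gamma$ are called the \emph{free points}.

We also allow $h<k\le d'$. In this case $k-h$ of the tails are attached to $C''$ instead, and $C'$ is the disjoint union of a rational curve and $k-h$ lines.

\begin{prop}\label{pairs}
The construction gives an irreducible family of unobstructed BN-curves $C'\cup_\Gamma C''$ of type $(d,g)$, in which $C''$ and $\Gamma\subset C''$ are general. If $C''$ passes through $k+l$ general points, then $C'$ is general of degree $d'$ and arithmetic genus $g'$, and $l$ further general points of $C''$ are general in $H$ independently of $C'$.
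\end{prop}

\begin{proof}
Each piece $R$ is attached along a set $\Delta$ in general position, so that $H^1(T_{\PP^r}|_R(-\Delta))=0$. Inductively, $H^1(N_{C'}(-\Gamma))=0$ and $H^1(T_{\PP^r}|_{C'})=0$. Thus the smoothings exist, and the space of pairs is smooth over the space of $(C'',\Gamma)$. At each step we take the unique component containing the curve just built. By \eqref{normal} this curve is unobstructed, so its deformations are BN-curves.

The evaluation map $(C',\Gamma)\mapsto\Gamma\in H^k$ is smooth. If the evaluation map of $C''$ at $k+l$ points is dominant, so is its base change by this map, which gives the last assertion.
\end{proof}

\begin{rem}\label{fan}
A large piece specializes to a \emph{fan}, consisting of $r$ lines from a point $p_0\in C'$ to the other points of attachment $p_1,\dots,p_r$. Indeed, lift the $r+2$ points to vectors with $\sum p_i=0$, adding an auxiliary point $p_{r+1}$ if there are only $r+1$. The rational normal curves through them specialize to the chain of lines $\langle p_0+\dots+p_{i-1},p_i\rangle$, for $1\le i\le r$; see \cite{Ka}. Now let $p_{r+1}$ tend to $p_0$.
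\end{rem}

\section{Independence on the hyperplane}\label{s4}

The trace of $C'\cup C''$ consists of $C''$ and the free points. In most cases these points have too few moduli to be general. We give two criteria under which they nevertheless create no base points. In this section the ambient space is $H$, the degree is $m\ge3$, and $w''=M''-N''$.

\begin{prop}\label{trace}
Let $\Theta$ be the union of $C''$ with $\zeta\ge0$ tangent vectors at points of $C''$, chosen independently of $\Gamma$ and imposing independent conditions on $H^0(\cI_{C''}(m))$. Let $a\ge\max(3r,\zeta)$, and suppose that $k\ge\min(d',h)$ or $k\ge\beta+8ra$. Let $F$ consist of the free points and any number of further general points. Then the pieces can be arranged so that:
\begin{itemize}
\item[(i)] if $|F|+\zeta\le w''$, then $\Theta\cup F$ is independent;
\item[(ii)] if $|F|+\zeta+r\le w''$, the tangent vectors have distinct supports, and the union of $\Theta$ with $r$ or fewer general points is good, then $\Theta\cup F$ is good.
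\end{itemize}
\end{prop}

\begin{proof}
A tail contributes a general free point. So does a large piece with $r-1$ points on $C''$, since it passes through one more general point of $H$. If all of $F$ is general, the result follows from Remark \ref{general} and Proposition \ref{key}, with $D=r-1$. This covers the case $k\ge\min(d',h)$.

Otherwise, write $\min(d',h)-k=ri_0+l$, where $0\le l<3a+r$, and $l\ge3a$ if $i_0>0$. Since $k\ge\beta+8ra$, there are enough large pieces for the following arrangement. We first attach $3a$ full large pieces, obtaining a curve $C'_0$. We next attach $i_0$ large pieces with no point on $C''$, obtaining $C'_1,\dots,C'_{i_0}$. Finally we attach $l$ large pieces with $r-1$ points on $C''$, the tails, and the remaining pieces, which are full. We may assume $i_0>0$.

Let $F_i$ be the set of free points of $C'_i$. Let $Z_i\subset H$ be the projection of $C'_i$ from a general point $p\in C'_i$. Write $S(i,n)$ for the union of $F_i$ with $n$ general points of $Z_i$. By degenerating the last piece to a fan with vertex $p$, we see that
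\begin{equation}\label{spec}
S(i+1,n)\ \text{ specializes to }\ S(i,n+r).
\end{equation}

We first show that $C''\cup S(i,2a+r)$ is independent for $i<i_0$, by a device from \cite{La}. The curve $C'_0$ specializes to the union $A$ of $B$ and $3a$ full pieces. With $C''$ and $\Gamma$ fixed, each of these pieces passes through one general point of $\PP^r$. For $i\ge1$, we attach the next piece to $A$ and the later ones to their predecessors. The result is a smooth point of the space of pairs. So $C'_i$ specializes to $A\cup Y$, where $Y$ is a general curve meeting $A$ in $r+1$ or $r+2$ points.

Since $3a\ge(r+2)+(2a+r)$, we may take $Y$ general independently of $C''$, and have $A$ pass through $2a+r$ further general points. Thus $S(i,2a+r)$ specializes to $Y\cap H$ together with general points, and $S(0,2a+r)$ is general. These sets have at most $|F|\le w''$ elements, so the assertion follows from Theorem \ref{larson}.

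For (i), we show by induction that $\Theta\cup S(i,a)$ is independent for $i\le i_0$. This holds for $i=0$. Assume it for some $i<i_0$, and put $W=H^0(\cI_{C''\cup F_i}(m))$. By the above and Remark \ref{general}, the evaluations at $a+r$ general points of $Z_i$ are $a$-independent on $W$. Let $\Phi\cong\PP^{\zeta-1}$ be the span of the conditions given by the tangent vectors. If $\Theta\cup S(i,a+r)$ were dependent, a point of $\Phi$ would be a combination of these evaluations, with more than $a$ nonzero coefficients by the induction hypothesis. Lemma \ref{terracini} excludes this, and \eqref{spec} completes the induction. Since $F$ specializes to $F_{i_0}$ together with general points, (i) follows.

For (ii), we show that $\Theta\cup S(i,n)$ is good for all $n\le r$. For $i=0$ this is the hypothesis. We have just seen that $Z_i$ imposes at least $a\ge3r$ conditions on the forms vanishing on $\Theta\cup F_i$. Hence Proposition \ref{key} passes from $n\le r$ to $n\le2r$, and \eqref{spec} passes from $i$ to $i+1$. By openness, $\Theta\cup F_{i_0}$ together with $r$ or fewer general points is good. A last application of Proposition \ref{key} adds all the general points.
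\end{proof}

The hypothesis $k\ge\beta+8ra$ is too strong for small $m$, where we use the following instead. The \emph{cone} over a curve will mean the cone whose vertex is a general point of the curve.

\begin{prop}\label{cone}
Suppose that $k\ge\beta+r$ and $f<k$, and that the cone over $C''$ imposes at least $f+r$ conditions on $H^0(\cI_{C''}(m))$. Suppose also that the union of $C''$ with $r$ or fewer points, each general either in $H$ or on the cone, is good. Then the pieces can be arranged so that the trace is good.
\end{prop}

\begin{proof}
Use up the points of attachment on $C''$ as early as possible, and fix $z_0\in\Gamma\cap B$. Let $z$ be another point of $\Gamma$. As $p\to z_0$ and $p'\to z$ along $C'$, the line $pp'$ meets $H$ in a point whose limit is any prescribed point of the line $z_0z$, according to the relative rates of approach.

We apply this to every line with both ends on $C'$, whether it is a $2$-secant piece or belongs to the fan of a large piece. We use a different $z$ each time, which is possible because $k>\max(r,f)$. The points of $\Gamma$ are general on $C''$. Hence the free points specialize to general points of the cone, together with general points of $H$ coming from the tails. We conclude by Remark \ref{general} and Proposition \ref{key}.
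\end{proof}

\section{The case of quadrics}\label{s5}

\begin{defn}
A \textbf{decoration} of a curve in $\PP^r$ consists of at most $r+1$ general points of $\PP^r$, and of one or two general tangent vectors at each of at most $r+2$ general points of the curve. A type is \textbf{strongly good} in degree $m$ if its general curve together with any decoration is good.
\end{defn}

\begin{prop}\label{quadrics}
For $r$ sufficiently large, every type with $d\ge g+r$ and with excess at least $5r$ in degree $2$ is strongly good in degree $2$.
\end{prop}

We first treat a number of conditions which is linear in $r$.

\begin{lem}\label{model}
Let $r$ be large, and let $Y$ be the union of a decorated rational normal curve and at most $2r+4$ general secant lines. Allow at most $r+2$ of the lines to carry one or two general tangent vectors at one end. Then $Y$ is good in degree $2$.
\end{lem}

\begin{proof}
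Divide the coordinate points into a set $A$ of size $\lfloor r/3\rfloor$, a point $o$, thirty pairs $\{u,v\}$, and a remaining set $A'$. Choose a bipartite spanning tree of bounded valence on $A\cup A'$. Join $o$ to one point of $A'$ and to both points of each pair. The resulting tree of coordinate lines is a limit of rational normal curves. Specialize the secant lines to further edges between $A$ and $A'$. The graph so obtained has no triangles.

Specialize each tangent vector, and each isolated point, to the tangent vector at some $a\in A$ in the direction $u+v$ given by one of the pairs. We spread the ends of the lines and the points of the decoration evenly over $A$, so that the pairs used at a given $a$ can be taken distinct. This scheme has the Hilbert polynomial of $Y$, so it is a flat limit of $Y$.

It imposes independent conditions on quadrics. The quadrics containing it are spanned by the binomials $x_a(x_u-x_v)$ for the pairs used at $a$, and by the monomials of all other non-edges. On the chart $x_a=1$, these define the edges at $a$ and the given tangent vectors, since $x_u=x_v$ and $x_ux_v=0$. On the chart $x_u=1$ they give $x_v=0$, hence $x_a=0$, and so define the edge $uo$. The chart $x_v=1$ is symmetric, and on the other charts the monomials already define the graph. Thus the limit is good.
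\end{proof}

\begin{proof}[Proof of Proposition \ref{quadrics}]
Specialize the curve to a rational normal curve $R$ with general $2$-secant and $1$-secant lines, placing the decoration on $R$. Then specialize each $1$-secant line to a $2$-secant line with a general tangent vector at one end. We apply Proposition \ref{key} twice, with $D=r+1$.

First keep only $r+2$ or fewer of these tangent vectors, and let the other lines move. A secant line imposes one condition on the quadrics through $R$, and no quadric contains all secant lines. So hypothesis (c) follows from Remark \ref{general}, and (b) follows from Lemma \ref{model}.

Next fix all the lines, and let the tangent vectors move. We have just proved (b). For (c), we first impose the decoration and the lines indexed by $J$, each with two tangent vectors. These conditions are independent by Lemma \ref{model}. It remains to see that a general secant line with a general tangent vector imposes two conditions on any pencil $\langle Q_1,Q_2\rangle$ of quadrics through $R$. If not, a general $p\in R$ is a singular point of some member of the pencil. This member is not constant, since $R$ spans $\PP^r$. Two general points of $R$ are then orthogonal for two distinct members, so $Q_1=Q_2=0$, a contradiction.
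\end{proof}

\section{Observations on large excess}\label{s6}

\begin{thm}\label{large}
There is a constant $K$ such that, for $r\ge4$ and $m\ge3$, every type with excess at least $Km^2r$ is strongly good in degree $m$.
\end{thm}

A direct induction would need excess for both $C'$ and $C''$, and the two amounts would add up. However, the free points supply $C''$ with excess at no cost. We show that this gain eventually absorbs the loss coming from a crude start of the induction.

Call a type \emph{weakly robust} in degree $m$ if its general curve together with $r+1$ or fewer general points is good. Call it \emph{robust} if, in case $m\in\{3,4\}$ and $d\ge10r^2$, any of these points may also be taken general on the cone over the curve. Let $c(r,m)$ be the largest integer $c\le M$ such that all types with $N\le c$ are robust. Define $c^+(r,m)$ in the same way for strongly good types. For $m=2$ we only consider types with $d\ge g+r$, so that both numbers are at least $M-5r$ for large $r$.

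\begin{lem}\label{start}
For $m\ge5$ and $r\ge3$ we have $c(r,m)\ge M'-1$. Moreover, there is an $\varepsilon>0$ such that, for large $t$, we have $c(r,m)\ge\varepsilon M$ if $m=3$, and $c(r,m)\ge\varepsilon M/t$ if $m\ge4$.
\end{lem}

\begin{proof}
If $N\le M'-1$, the curve together with $r+1$ general points is independent in degree $m-1$ by Theorem \ref{larson}. Its ideal sheaf is then $m$-regular, which gives the first assertion. Regularity also gives $c(r,4)\ge c(r,3)$, so it remains to treat $m=3$.

Fix a large $r_0$, and put $D(r_0)=2r_0-1$ and $D(r)=(1+3/r)D(r-1)-3$. Then $D(r)-\frac32(r+1)$ is a small positive multiple of $\binom{r+3}{3}$. We claim that all types with $d\le D(r)$ are weakly robust.

If $d<2r$, then $d\ge g+r$, and we use Proposition \ref{quadrics} and regularity. Otherwise, take the earliest stage with $e\le D(r-1)$, and let $k=\min(d',h)$. Either this is the first stage and $d'=\beta+r$, or $e>D(r-1)-r+1$ and $d'<3D(r-1)/r+r-4$. In both cases $k\le\gamma$ by \eqref{cap}. The curve $C'$ is nonspecial, and its degree is at most a small multiple of $r^2$. So Proposition \ref{quadrics} applies to the residual, including the added points. The trace is good by induction and Proposition \ref{trace}, and the claim follows from \eqref{horace}.

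If $10r^2\le d\le D(r-1)$, we are at the first stage and $k+r+1\le\gamma$. Specialize the vertex of the cone to a point of $C'$, and the rulings carrying the added points to lines through general points of $C''$. By Proposition \ref{pairs}, the added points become general relative to $C'$. So these types are robust.
\end{proof}

\begin{lem}\label{recursion}
Let $r\ge4$ and $m\ge3$, with $t$ sufficiently large. Let $x\le1$, with $x\ge\varepsilon$ if $m=3$ and $x\ge\varepsilon/t$ otherwise. Suppose that
$$0.99xM'\le c'\le\min(xM',c(r,m-1)),\qquad 0.99xM''\le c''\le\min(xM'',c(r-1,m)).$$
Then
$$c(r,m)\ge c'+\min\Big(M'',\,c''+\frac{xM'}{4m}\Big)-3mr.$$
The same holds with $c(r,m-1)$ and $c(r,m)$ replaced by $c^+(r,m-1)$ and $c^+(r,m)$.
\end{lem}

\begin{proof}
As $t\to\infty$, the quantity $xM'/m=xM''/r$ grows faster than $mr$, and faster than $mr^2$ if $m\ge5$. It suffices to treat a type with
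\begin{equation}\label{size}
N\le c'+\min(M'',c''+xM'/4m)-2mr.
\end{equation}
If $d<2r$, we use Proposition \ref{quadrics} for large $r$, and regularity for bounded $r$. So let $d\ge2r$. A block contributes $(m-1)r-1$ to $N$, and $M/r=(1/m+1/r)M'$. Hence at every stage
\begin{equation}\label{beta}
(m-1)\beta\le0.35xM'.
\end{equation}
At each stage put $k=\min(d',h,\kappa)$, where
$$\kappa=\lfloor0.4xM'\rfloor\quad(m=3),\qquad \kappa=\lfloor0.22xM'\rfloor\quad(m=4),\qquad \kappa=\beta+24r^2\quad(m\ge5).$$
Then $\kappa\ge\beta+r$, and $f$ does not decrease from one stage to the next. So $N'$ increases by at most $q$ at each step. We stop as soon as $N''\le c''$ and $N''+f+r\le M''$.

\emph{The residual.} We claim that $N'\le c'$ up to and including the stage at which we stop. At the first stage this follows from \eqref{beta}. Consider a stage at which we do not stop. If $N''+f+r>M''$, then $N'<c'-2mr+r$ by \eqref{count} and \eqref{size}. If $N''>c''$, then $N'+f<c'-2mr+xM'/4m$. In this case $N'\le c'-2mr$, for otherwise
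$$f\ge d'-\kappa\ge\frac{c'-2mr-1}{m-1}-\kappa\ge\frac{xM'}{4m}.$$
Either way $N'\le c'$ at the next stage, proving the claim.

By \eqref{count} we now have $f\le xM'/(m-2-1/r)\le xM''/3$. So $N''\ge0.6xM''$ whenever we do not stop, and the stages do not run out.

\emph{The trace.} Suppose that we stop at the first stage. Then $k=\min(d',h)\le\beta+r$, so $C''$ passes through $k$ general points, and the trace is good by Proposition \ref{trace}.

Suppose that we stop later, and $m\ge5$. Then $N''\ge xM''/2$, so $k\le\gamma$ by \eqref{cap}. The trace is good by Proposition \ref{trace}, with $a=3r$ and $\zeta=0$.

Suppose that we stop later, and $m\le4$. Now $f=o(xM'')$, so $N''\ge0.98xM''$. By \eqref{cap}, $\gamma$ is at least $0.49xM'$ for $m=3$, and at least $0.245xM'$ for $m=4$. Thus $k+r+1\le\gamma$. If $k=\min(d',h)$ we again use Proposition \ref{trace}. Otherwise $k=\kappa$, and \eqref{count} gives $f\le0.21xM'<k$.

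To apply Proposition \ref{cone}, we must bound the number of conditions imposed by the cone. Its Hilbert function in degree $m$ is the sum, over degrees at most $m$, of the Hilbert function of the projection of $C''$ from the vertex. Apply Lemma \ref{base} in $H$, placing the vertex on the rational component. The projection then specializes to contain a general curve $C'''\subset\PP^{r-2}$ of type $(e-\beta,g''-\beta+1)$.

If $C'''$ lies on no hypersurface of degree $m$, neither does the cone, so it imposes $M''-N''\ge f+r$ conditions. Otherwise, by Theorem \ref{larson}, the Hilbert function of $C'''$ equals $N''-(m-1)\beta-1$ in degree $m$, and is at least $0.99xM'$ in degree $m-1$. By \eqref{beta}, the cone imposes at least $0.6xM'\ge f+r$ conditions. So the trace is good in all cases.

\emph{Conclusion.} The curve $C'$ is general with $N'\le c'$. For $m=3$ it is nonspecial, because $k\ge r+(d'-\beta)/r$ or $g'=0$. We place the added points, or the whole decoration, on the residual, and apply \eqref{horace}. If $m\le4$ and $d\ge10r^2$, then $k+r+1\le\gamma$, at the first stage by \eqref{cap}. So points on the cone are handled as in Lemma \ref{start}.
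\end{proof}

\begin{proof}[Proof of Theorem \ref{large}]
We first show that $c(r,m)/M\ge0.995$ for large $t$. Suppose that this ratio is at least $x$ for both $(r,m-1)$ and $(r-1,m)$, where $x\le0.995$ is as in Lemma \ref{recursion}. Taking $c'=xM'$ and $c''=xM''$, we find
$$c(r,m)/M\ge x\Big(1+\frac1{100t}\Big).$$
The product of these factors diverges. For $m=3$, we start from Lemma \ref{start} and induct on $r$, using Proposition \ref{quadrics} for $m=2$. We then induct on $t$ for all $m\ge4$ and $r\ge4$ together. Lemma \ref{start} provides the start, and also shows that the ratio tends to $1$ for $r=3$.

Put $\sigma(r,m)=M-c(r,m)$. For large $t$, Lemma \ref{recursion} now applies with $x=1$, giving
\begin{equation}\label{sigma}
\sigma(r,m)\le\sigma(r,m-1)+\max\big(0,\sigma(r-1,m)-M'/4m\big)+3mr.
\end{equation}
Choose $K_0\ge3$ such that $\sigma(r,m)\le K_0m^2r$ whenever $r=3$ or $m=2$, and put $s(r,m)=\max(0,\sigma(r,m)-K_0m^2r)$. Since $m^2r=o(M'/m)$, for large $t$ we obtain
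$$s(r,m)\le s(r,m-1)+\max\big(0,s(r-1,m)-M''/5r\big).$$
Let $S_t$ be the maximum of $s(r,m)/M$ over $r+m=t$. Then
$$S_t\le\max\Big(\big(1-\tfrac4t\big)S_{t-1},\ S_{t-1}-\tfrac1{5t}\Big).$$
So eventually $S_t\le1/20$. From then on the first term is the larger, and $S_t=O(t^{-4})$. Consequently $s(r-1,m)\le M''/5r$ for large $t$, whence $s(r,m)\le s(r,m-1)$. Thus $s$ is bounded, and $\sigma(r,m)=O(m^2r)$.

Finally, put $\sigma^+(r,m)=M-c^+(r,m)$. For large $t$, the second form of Lemma \ref{recursion} gives
$$\sigma^+(r,m)\le\sigma^+(r,m-1)+3mr$$
provided that $\sigma^+(r,m-1)\le0.01M'$. For large $r$ we start this induction at $m=2$. For each of the finitely many other $r$, we start at a large $m$. This is possible because a decoration increases the regularity by at most its length, so that $\sigma^+(r,m)=o(M)$ for fixed $r$ by Theorem \ref{larson}. Hence $\sigma^+(r,m)=O(m^2r)$.
\end{proof}

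This proves Theorem \ref{main}(ii), the case $r=3$ being given by Lemma \ref{start}.

\section{The critical cases}\label{s7}

We now prove Theorem \ref{main}(i). Throughout, $r\ge5$ and $m\ge4$, and $t$ is sufficiently large. Let $K\ge3$ be an integer as in Theorem \ref{large}, and put
$$\sigma=Km^2r,\qquad j=3\sigma,\qquad a=j+r+1.$$
Since $m$ and $r-1$ are both at least $4$, we have
\begin{equation}\label{room}
ra=o(M''/mr)=o(M'/m^2).
\end{equation}
By Theorems \ref{larson} and \ref{large}, we may assume $1\le w<\sigma$. Put $c=\min(w,r+1)$.

Remove from the type $(d,g)$ a total of $j$ groups of summands, each of degree $r$, using tails first if there are any. Write the $i$th group as $(r,s_i-1)$, so that $1\le s_i\le r+2$. Let $X_1$ be a general curve of the remaining type. Attach to it rational normal curves $R_1,\dots,R_j$, where $R_i$ passes through $s_i+1$ general points of $X_1$. We single out one of these points and call it $\nu_i$.

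Since $s_i+1\le r+3$, this union is unobstructed and its nodes can be smoothed independently. It therefore lies on a unique component $\cN$ of the space of curves in which the nodes $\nu_1,\dots,\nu_j$ persist. The same is true if $X_1$ is specialized to any unobstructed BN-curve, as long as the points of attachment stay in general position. Separating the branches at the $\nu_i$ turns every member of $\cN$ into a BN-curve of type $(d,g)$. The members of $\cN$ have excess $w+j$.

\begin{prop}\label{nodal}
Let $Y$ be a general member of $\cN$.
\begin{itemize}
\item[(i)] The union of $Y$ with general tangent vectors at any $r+1$ or fewer of the $\nu_i$ is good.
\item[(ii)] The conditions imposed on $H^0(\cI_Y(m))$ by tangent vectors at $\nu_1,\dots,\nu_j$, as their directions vary, are $c$-independent.
\end{itemize}
\end{prop}

We first deduce the theorem.

\begin{proof}[Proof of Theorem \ref{main}(i)]
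Let $X_0$ be the union of $Y$ with a general tangent vector at each $\nu_i$. By Propositions \ref{nodal} and \ref{key}, with $D=r$, the scheme $X_0$ is independent and $\dim\Bs(X_0)\le r-c$.

We claim that $X_0$ is a flat limit of general curves of type $(d,g)$. Let $\widetilde Y$ be the partial normalization of $Y$ at the $\nu_i$. The sheaf of deformations which preserve these nodes has no $H^1$. So $H^0(N_{\widetilde Y})$ maps onto the sum of the normal spaces to the tangent planes of $Y$ at the $\nu_i$. Hence we can deform $\widetilde Y$ to a general curve so that the two branches at $\nu_i$ separate in the prescribed direction. The flat limit contains $X_0$, and has the same Hilbert polynomial, proving the claim.

By semicontinuity, $\dim\Bs(X)\le r-c$. So $X$ is good if $w\ge r+1$. If $w\le r$, every component of the base locus has codimension exactly $w$.

It remains to see that the base locus is nonempty for $w\le r$. Otherwise we would have
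$$0=(mH-E)^r=m^r-rmd+(r+1)d+2g-2.$$
But $(m-1-1/r)d<M$ gives $md<10M/7$. Moreover, for $r\ge5$ we have
$$rM/m^r\le r\prod_{i=1}^r\Big(\frac1i+\frac14\Big)<\frac7{10}.$$
Thus $rmd<m^r$, a contradiction.
\end{proof}

The two parts of Proposition \ref{nodal} are open conditions on the independent members of the irreducible family $\cN$. We will verify them on two different reducible curves. We need one more estimate.

\begin{lem}\label{conormal}
Let $C\subset\PP^s$ be a general curve of degree $e$, with $s,m\ge4$, and let $W=H^0(\cI_C(m))$. The forms singular along $C$ have codimension at least $\min(\dim W,e/2)$ in $W$.
\end{lem}

\begin{proof}
Let $W_2$ be the space of these forms, and put $U=H^0(\cI_C(m-1))$. The partial derivatives of $W_2$ lie in $U$, so we may assume $U\ne0$. If $\mu$ is an initial monomial of $W_2$, then each $\mu/x_i$ is an initial monomial of $U$. Count the pairs $(\mu,x_i)$, weighted by the exponent of $x_i$ in $\mu$. This gives $m\dim W_2\le(m+s)\dim U$.

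Let $g$ be the genus of $C$, so that $g\le(1+1/s)e$. Using Theorem \ref{larson} in degrees $m-1$ and $m$, we obtain
$$\dim W-\dim W_2\ge\frac sm\big((m-1)e+1-g\big)-e\ge\Big(\frac{s(m-2)-1}{m}-1\Big)e\ge\frac e2.\qedhere$$
\end{proof}

\begin{proof}[Proof of Proposition \ref{nodal}]
Specialize $X_1$ to a curve $C'\cup C''$ as in \S\ref{s3}; Notation \ref{stages} will refer to the type of $X_1$. Attach $R_i$ at $\min(s_i,r)$ general points of $C''$, including $\nu_i$, and at the remaining one, two or three points on $C'$. The other points of $R_i\cap H$, if any, are general. Let $f_R\le jr$ be their total number.

As in Proposition \ref{pairs}, we smooth the union of $C'$ with the $R_i$ through its points on $C''$. This gives a member $Y$ of $\cN$. Its residual is general if $k+jr\le\gamma$. Its trace specializes to that of $C'\cup C''$ together with $f_R$ general points. The excesses of the trace and of the residual are
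$$u=M''-N''-f-f_R\qquad\text{and}\qquad w+j-u.$$

\emph{Choice of the stage.} Let $\tau$ be either $\sigma$ or $w+j$. Put $\kappa=\beta+9ra$ and $k=\min(d',h,\kappa)$, and stop as soon as $u\ge\tau$. At each step $u$ increases by at most $q$, and $N'=M'+u+o(M')$ by \eqref{room}.

As in \eqref{beta}, now with $m\ge4$, we have $(m-1)\beta\le0.3M'$. So $u<0$ at the first stage. As long as $u<\tau+q$, we get $f\le M''/3$ from \eqref{count}, and hence $N''\ge M''/2$. Therefore we do stop, with $\tau\le u<\tau+q$.

At this stage and the preceding one, \eqref{cap} and \eqref{room} give $\kappa+m+jr\le\gamma$. Moreover, $N'=(1+o(1))M'$ gives
$$d'-\kappa\ge M'/2m.$$
In particular, $k=\min(h,\kappa)$, and the excess of $C''$ is much larger than $a$. By Theorem \ref{large}, the type of $C''$ is strongly good.

\emph{Proof of (i).} Take $\tau=\sigma$. The residual is a general curve of excess at least $\sigma$, so it is good in degree $m-1$ by Theorem \ref{large}. Choose the tangent vectors inside $H$. They leave the residual unchanged, and add to the trace at most $r+1$ general tangent vectors at general points of $C''$. Since $u\ge2r+1$, the trace is good by Proposition \ref{trace}(ii). We conclude by \eqref{horace}.

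\emph{Proof of (ii).} Take $\tau=w+j$. We first arrange that $u=\tau$. If $k=\kappa$, we decrease $k$ by $u-\tau<q$, which leaves $k\ge\beta+8ra$.

Suppose instead that $k=h<\kappa$ and $u>\tau$. Then $d'-h\ge M'/2m$ tails have been removed, and the last step increased $u$ by $m-1$. We return to the preceding stage, and increase $k$ by the amount needed to reach $\tau$, which is at most $m-2$. Since the type of $X_1$ has tails, all $s_i$ equal $1$. So the residual is a general rational curve together with at most $m-2$ general lines.

In either case the residual has excess zero and maximal rank. By \eqref{horace}, restriction identifies $H^0(\cI_Y(m))$ with the space of forms on $H$ vanishing on the trace.

Choose a general tangent vector in $H$ at every $\nu_i$, and a second one at any $c$ of them. The second vectors represent derivatives of the first ones with respect to their directions. It suffices to show that the trace together with these $\zeta=j+c\le a$ vectors is independent.

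The $2c$ vectors at the chosen points impose independent conditions on $H^0(\cI_{C''}(m))$, because the type of $C''$ is strongly good. The remaining vectors are general at general points of $C''$. By Lemma \ref{conormal} and Remark \ref{general}, all $\zeta$ of them impose independent conditions. Since $\zeta\le u$, Proposition \ref{trace}(i) completes the proof.
\end{proof}

\end{document}
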